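\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\JM}{\mathrm{JM}}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
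\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\ch}{ch}

\title[On the cohomology ring of the instanton moduli space]
{On the cohomology ring of the moduli space of framed instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shan, Varagnolo and Vasserot which
identifies the equivariant cohomology of the instanton moduli space with the Rees
algebra of the center of a degenerate cyclotomic Hecke algebra. The proof rests on the
non-vanishing of one explicit determinant. It uses no $W$-algebra, and it yields,
instead of assuming, both the Kirwan surjectivity for this space and Brundan's
description of the center.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

It has been known since \cite{LS}, \cite{V} that the cup product on the Hilbert scheme of
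$n$ points in $\bbC^2$ can be read off from the center of the group algebra of $\frakS_n$.
Shan, Varagnolo and Vasserot \cite{SVV} extended this to the moduli space $\frakM(r,n)$
of framed torsion free sheaves of rank $r$ on $\bbP^2$. The role of the group algebra is
then played by the degenerate cyclotomic Hecke algebra $R^r(n)$. The aim of this paper is
to give an elementary proof of their theorem.

Both rings in the theorem receive a map from the ring $S$ of symmetric polynomials in $n$
variables. The variables go to the Chern roots of the tautological bundle on one side, and
to the Jucys-Murphy elements on the other. One has to compare the two kernels, and to show
that the two images are large enough.

In \cite{SVV} the kernels are compared by letting a Lie algebra $\scrW$ act on both sides,
and by using the irreducibility which comes from the $W$-algebra action in \cite{SV}. The
images are controlled by Brundan's basis of the center \cite{B} and by the Betti numbers of
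$\frakM(r,n)$. The simplest proof that we know of is due to Krylov and Shlykov \cite{KS}.
They compare the kernels directly, by restricting to the torus fixed points on one side and
acting on the Specht modules on the other. What remains is surjectivity. On the geometric
side they quote the Kirwan surjectivity theorem of McGerty and Nevins \cite{MN}, which is
proved by compactifying the quiver variety and computing the class of the graph of the
embedding. On the algebraic side one still needs Brundan's theorem to reach the whole center.
A $K$-theoretic version of this approach is given in \cite{KPS}. The theorem of \cite{MN} is
also an ingredient of the recent work \cite{HMSW} on quivers without loops.

Here we need neither \cite{MN} nor \cite{B}. Let $P(u)=\prod_{p=1}^r(u-y_p)$ be the
cyclotomic polynomial. To each $r$-partition $\mu$ of $n$ we attach the symmetric polynomial
$$f_\mu=\prod_{p=1}^r\ \prod_{m\text{ part of }\mu^{(p)}}\
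\Big(\sum_{i=1}^n x_i^{p-1}P(x_i)^{m-1}\Big).$$
The key point is that the square matrix of the values of the $f_\mu$'s at the fixed points
has a nonzero determinant. The degrees of the $f_\mu$'s are exactly the ones prescribed by
the Betti numbers. So their determinant relative to a homogeneous basis of the equivariant
cohomology is nonzero and of degree zero, and they form a basis.

We now state the results and outline the paper. Let $\Bbbk$ be a field of characteristic zero
and let $\bfk=\Bbbk[\hbar,y_1,\dots,y_r]$ be the equivariant cohomology of a point for the
$(r+1)$-dimensional torus $G$ which acts symplectically on $\frakM(r,n)$. Let
$\Z(R^r(n))^\JM$ be the image of $S$ in $R^r(n)$, and let $R^r(n)_1$ be the specialization of
$R^r(n)$ at $\hbar=1$. Section 2 contains the determinant. In Section 3 we deduce the
following, in which $(b)$ and $(c)$ are the theorem of \cite{SVV}.

\medskip

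{\bf Theorem 1.} {\sl For all $r,n\geqslant 1$,

$(a)$ the images of the $f_\mu$'s form a $\bfk$-basis of $H^*_G(\frakM(r,n),\Bbbk)$,

$(b)$ the map $S\to H^*_G(\frakM(r,n),\Bbbk)$ is onto, and it induces an isomorphism of graded
$\bfk$-algebras $\Z(R^r(n))^\JM\simeq H^*_G(\frakM(r,n),\Bbbk)$,

$(c)$ the Jucys-Murphy filtration of $\Z(R^r(n)_1)$ is exhaustive, and there is an isomorphism
of graded $\bfk$-algebras $\Rees(\Z(R^r(n)_1))\simeq H^*_G(\frakM(r,n),\Bbbk)$.}

\medskip

The facts that we quote are stated in Propositions \ref{prop:hecke} and \ref{prop:NY}. On the
geometric side, they are the Betti numbers and the list of fixed points. On the algebraic side,
they are the center of the affine algebra, the monomial basis, the seminormal representations
and the symmetrizing form. The last one serves only for the exhaustiveness in $(c)$.

In \cite[thm.~3]{SVV} the isomorphism is stated together with the existence of a level $r$
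representation of $\scrW$ on the localized cocenters. We make no use of this representation, but
we give a short construction in Appendix \ref{app}, so that the whole of that statement is
covered. We do not discuss the results of \cite{SVV} on Kac-Moody algebras.

Several ideas below are borrowed. The comparison of the two kernels is the one in \cite{KS},
see also \cite{LQW} for $r=1$. The idea of concluding by a comparison of graded ranks is in
\cite{SVV}. The degrees of the $f_\mu$'s, and the powers of $\hbar$ which divide them in
$R^r(n)$, are those of Brundan's basis \cite{B}. Lemma \ref{lem:interpolation} is a variant, for
$r$-partitions, of results of Kerov-Olshanski \cite{KO} and Okounkov-Olshanski \cite{OO}, and we
prove it by their method. The study of the center through a spanning set of the cocenter goes back to
\cite{GR}, see \cite{HS} for cyclotomic Hecke algebras. What we have not seen elsewhere is the
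reduction in Proposition \ref{prop:det}, and its use to get both surjectivity statements.

\section{Generalities}

Fix integers $r,n\geqslant 1$. Set
$$\bfk=\Bbbk[\hbar,y_1,\dots,y_r],\qquad S=\bfk[x_1,\dots,x_n]^{\frakS_n},\qquad
P(u)=\prod_{p=1}^r(u-y_p).$$
The variables $\hbar$, $y_p$, $x_i$ have degree 2. Let $\bfk'$ be the fraction field of $\bfk$,
and put $M'=\bfk'\otimes_\bfk M$ for a $\bfk$-module $M$.

\subsection{Graded modules}

\begin{lemma}\label{lem:degree}
Let $M$ be a graded $\bfk$-module with a homogeneous basis $e_1,\dots,e_N$. Let $v_1,\dots,v_N$
be linearly independent homogeneous elements with $\deg(v_i)=\deg(e_i)$ for all $i$. Then
$v_1,\dots,v_N$ is a basis of $M$.
\end{lemma}

\begin{proof}
Write $v_i=\sum_jc_{ij}e_j$, with $c_{ij}$ homogeneous of degree $\deg(e_i)-\deg(e_j)$. The
determinant of $(c_{ij})$ is nonzero and homogeneous of degree 0. Hence it lies in $\Bbbk^\times$.
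\end{proof}

\subsection{Functions on multipartitions}

Let $\scrP$ be the set of $r$-partitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(r)})$ of $n$.
Let $\ell(\lambda)=\sum_p\ell(\lambda^{(p)})$ be the number of nonzero parts. We write
$(i,j)\in\lambda^{(p)}$ if $1\leqslant j\leqslant\lambda^{(p)}_i$.

Given elements $\xi_{m,p}$ of a commutative ring, with $m\geqslant 1$ and $p\in[1,r]$, we set
\begin{equation}\label{monomial}
\xi_\mu=\prod_{p=1}^r\prod_{i=1}^{\ell(\mu^{(p)})}\xi_{\mu^{(p)}_i,\,p},\qquad\mu\in\scrP.
\end{equation}
If $\xi_{m,p}$ is given the \emph{weight} $m$, the $\xi_\mu$'s are precisely the monomials of
weight $n$. We apply this notation first to the functions $s_{m,p}:\scrP\to\bbQ$ defined by
$$s_{m,p}(\lambda)=\sum_{(i,j)\in\lambda^{(p)}}(j-i)^{m-1},$$
where $0^0=1$.

\begin{lemma}\label{lem:interpolation}
The functions $s_\mu$ with $\mu\in\scrP$ span the space of all functions $\scrP\to\bbQ$.
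\end{lemma}

\begin{proof}
Let $U$ be their span. Since $\sum_ps_{1,p}$ is the nonzero constant $n$, the space $U$ contains
all monomials of weight $\leqslant n$ in the $s_{m,p}$'s.

For $i\in[1,n]$ set $u_{p,i}(\lambda)=\lambda^{(p)}_i+n-i$. These are integers with
$u_{p,1}>\dots>u_{p,n}\geqslant 0$. A telescoping sum along each row gives
$$\sum_{i=1}^nu_{p,i}(\lambda)^m=\sum_{i=1}^n(n-i)^m+
\sum_{(i,j)\in\lambda^{(p)}}\big((n+j-i)^m-(n+j-i-1)^m\big).$$
So the power sum $\sum_iu_{p,i}^m$ is a linear combination of $1,s_{1,p},\dots,s_{m,p}$. Power sums
generate the graded ring of symmetric polynomials over $\bbQ$. Hence $U$ contains every polynomial
in the $u_{p,i}$'s of total degree $\leqslant n$ which is symmetric in $u_{p,1},\dots,u_{p,n}$ for
each $p$.

For $\nu\in\scrP$ consider the following product of shifted Schur polynomials (up to scalars)
$$g_\nu=\prod_{p=1}^r\frac{\det\Big(\binom{u_{p,i}}{u_{p,j}(\nu)}\Big)_{1\leqslant i,j\leqslant n}}
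{\prod_{i<j}(u_{p,i}-u_{p,j})}.$$
The $p$-th numerator is an antisymmetric polynomial of degree at most $|\nu^{(p)}|+\binom n2$.
So the $p$-th factor is a symmetric polynomial of degree at most $|\nu^{(p)}|$, and $g_\nu\in U$.

Now evaluate $g_\nu$ at $\lambda\in\scrP$. The denominators are nonzero. If $\lambda=\nu$ the matrices
are unitriangular, so $g_\nu(\nu)\neq 0$. If $\lambda\neq\nu$, then, since both have size $n$, we have
$\lambda^{(p)}_h<\nu^{(p)}_h$ for some $p,h$. Thus $0\leqslant u_{p,i}(\lambda)<u_{p,j}(\nu)$ whenever
$i\geqslant h\geqslant j$. The first $h$ columns of the $p$-th matrix are then supported in the first
$h-1$ rows, so $g_\nu(\lambda)=0$. Therefore $U$ contains the characteristic function of each $\nu$.
\end{proof}

\subsection{The determinant}

The \emph{content} of the box $\square=(i,j)\in\lambda^{(p)}$ is $c(\square)=y_p+(j-i)\hbar$. For
$f\in S$ and $\lambda\in\scrP$, let $f(\lambda)\in\bfk$ be the value of $f$ at the contents of the $n$
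boxes of $\lambda$. We consider the ideal
$$I=\{f\in S\,;\,f(\lambda)=0,\ \forall\lambda\in\scrP\}.$$
Set
$$f_{m,p}=\sum_{i=1}^nx_i^{p-1}P(x_i)^{m-1}\in S,$$
and define $f_\mu$ by \eqref{monomial}. It is homogeneous of degree $2d(\mu)$, where
\begin{equation}\label{d}
d(\mu)=\sum_{p=1}^r\sum_{i=1}^{\ell(\mu^{(p)})}\big(r(\mu^{(p)}_i-1)+p-1\big).
\end{equation}

\begin{proposition}\label{prop:det}
The determinant of the matrix $\big(f_\mu(\lambda)\big)_{\lambda,\mu\in\scrP}$ is nonzero.
\end{proposition}

\begin{proof}
Set $\Delta_q=\prod_{p\neq q}(y_q-y_p)$. For each integer $e$ we have
$P(y_q+e\hbar)\equiv e\hbar\,\Delta_q$ modulo $\hbar^2$. Hence $\hbar^{1-m}f_{m,p}(\lambda)$ belongs to
$\bfk$, and its value at $\hbar=0$ is
$$\bar f_{m,p}(\lambda)=\sum_{q=1}^ry_q^{p-1}\,\Delta_q^{m-1}\,s_{m,q}(\lambda).$$
For each $m$, the $r\times r$ matrix $(y_q^{p-1}\Delta_q^{m-1})_{p,q}$ is a Vandermonde matrix with
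rescaled columns. It is invertible over the field $K=\Bbbk(y_1,\dots,y_r)$. So $s_{m,q}$ is a $K$-linear
combination of $\bar f_{m,1},\dots,\bar f_{m,r}$. Taking products, each $s_\nu$ with $\nu\in\scrP$ is a
$K$-linear combination of the $\bar f_\mu$'s with $\mu\in\scrP$. By Lemma \ref{lem:interpolation} the
latter span $K^\scrP$. Thus $\det(\bar f_\mu(\lambda))\neq 0$. This is the value at $\hbar=0$ of
$\det\big(\hbar^{\ell(\mu)-n}f_\mu(\lambda)\big)$.
\end{proof}

\section{The Jordan quiver}

\subsection{The quiver-Hecke algebra}

The degenerate affine Hecke algebra $R(n)$ is the $\bfk$-algebra generated by the polynomial ring
$\bfk[x_1,\dots,x_n]$ and the group algebra $\bfk\frakS_n$, with the cross relations
$$\tau_ix_{i+1}=x_i\tau_i+\hbar,\qquad\tau_ix_j=x_j\tau_i\quad\text{if}\ j\neq i,i+1,$$
where $\tau_i=(i,i+1)$. It is graded, with $\frakS_n$ in degree 0. The cyclotomic algebra $R^r(n)$ is
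the quotient by the two-sided ideal generated by $P(x_1)$. We abbreviate $R=R^r(n)$. Modulo $\hbar$
all the $x_i$'s are conjugate to $x_1$, so the definition gives
\begin{equation}\label{mod-h}
R/\hbar R=\Big(\Bbbk[y_1,\dots,y_r,x_1,\dots,x_n]\big/\big(P(x_1),\dots,P(x_n)\big)\Big)\rtimes\frakS_n.
\end{equation}
We quote the following standard facts.

\begin{proposition}\label{prop:hecke}
$(a)$ The center of $R(n)$ is $S$.

$(b)$ The elements $x_1^{a_1}\cdots x_n^{a_n}w$ with $0\leqslant a_i<r$ and $w\in\frakS_n$ form a
$\bfk$-basis of $R$.

$(c)$ There are $R'$-modules $V_\lambda$ such that $R'=\prod_{\lambda\in\scrP}\End_{\bfk'}(V_\lambda)$.
The module $V_\lambda$ has a basis labelled by the standard tableaux of shape $\lambda$, in which $x_i$
acts diagonally, by the content of the box containing $i$.

$(d)$ Let $t:R\to\bfk$ be the coefficient of $(x_1\cdots x_n)^{r-1}$ in the basis $(b)$. Then
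$t(gh)=t(hg)$ for all $g,h\in R$, and $t(gR)=0$ only if $g=0$.
\qed
\end{proposition}

See \cite[thm.~3.3.1]{Kl} for $(a)$, \cite[sec.~6]{AMR} or \cite[sec.~2, 3]{Zh} for $(b)$ and $(c)$, and
\cite[thm.~A.2]{BK} for $(d)$. These references take $\hbar=1$. They apply over $\bfk'$ after dividing
the $x_i$'s and the $y_p$'s by $\hbar$. This is enough, because the monomials in $(b)$ span $R$ over
$\bfk$ by \eqref{mod-h} and the graded Nakayama lemma, and likewise for $R(n)$.

Let $b:S\to\Z(R)$ be the canonical map. By definition, $\Z(R)^\JM=b(S)$.

\begin{lemma}\label{lem:kerb}
We have $\Ker(b)=I$.
\end{lemma}

\begin{proof}
By $(b)$ and $(c)$, the algebra $R$ embeds in $\prod_\lambda\End_{\bfk'}(V_\lambda)$, and $b(f)$ acts on
$V_\lambda$ by the scalar $f(\lambda)$.
\end{proof}

\subsection{The center and the cocenter}\label{sec:center}

This subsection is used only to show that the Jucys-Murphy filtration is exhaustive. By \eqref{mod-h}
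we have $P(x_i)\in\hbar R$, hence $b(f_{m,p})\in\hbar^{m-1}R$. Since $R$ is free over $\bfk$, we get
well-defined homogeneous central elements
$$z_\mu=\hbar^{\ell(\mu)-n}\,b(f_\mu)\in\Z(R),\qquad\mu\in\scrP.$$

\begin{proposition}\label{prop:center}
The elements $z_\mu$ form a $\bfk$-basis of $\Z(R)$.
\end{proposition}

\begin{proof}
For $\mu\in\scrP$, choose a permutation $w\in\frakS_n$ with one cycle of length $m$ for each part $m$ of
each $\mu^{(p)}$. Call $p$ the color of this cycle. Choose an index $i_C$ in each cycle $C$, let $p_C$ be
the color of $C$, and set
$$w_\mu=\Big(\prod_Cx_{i_C}^{\,r-p_C}\Big)\,w\in R.$$

We claim that the $w_\mu$'s span the cocenter $\Tr(R)=R/[R,R]$ over $\bfk$. By the graded Nakayama lemma
we may set $\hbar=y_1=\dots=y_r=0$. The algebra becomes
$\big(\Bbbk[x_1,\dots,x_n]/(x_1^r,\dots,x_n^r)\big)\rtimes\frakS_n$. For each monomial $g$ in the $x_i$'s
and each $w\in\frakS_n$, we have $x_igw\equiv gwx_i=x_{w(i)}gw$ modulo commutators. So, in the class of
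$gw$, the variables belonging to a given cycle of $w$ can all be moved to a single index. The resulting
element is either zero or $\frakS_n$-conjugate to some $w_\mu$. The claim follows.

Let $M$ be the free graded $\bfk$-module with basis $\{e_\mu\,;\,\mu\in\scrP\}$, where
$\deg(e_\mu)=\deg(z_\mu)$. Consider the $\bfk$-linear map
$$\theta:\Z(R)\to M,\qquad z\mapsto\sum_\mu t(zw_\mu)\,e_\mu.$$
For $z$ central, the form $t(z\,\bullet)$ vanishes on $[R,R]$. So $\theta$ is injective, by the claim and
Proposition \ref{prop:hecke}$(d)$. A part $m$ of $\mu^{(p)}$ contributes $2(r-1)(m-1)+2(p-1)$ to the degree
of $z_\mu$, and $2(r-p)$ to the degree of $w_\mu$. The sum is $2(r-1)m$, hence
$$\deg(z_\mu)+\deg(w_\mu)=2(r-1)n.$$
Since $t$ is homogeneous of degree $-2(r-1)n$, the map $\theta$ preserves degrees.

The $z_\mu$'s are linearly independent by Proposition \ref{prop:det} and Lemma \ref{lem:kerb}. By Lemma
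\ref{lem:degree}, the $\theta(z_\mu)$'s form a basis of $M$. Since $\theta$ is injective, the $z_\mu$'s form
a basis of $\Z(R)$.
\end{proof}

\subsection{The cohomology ring}

Let $\frakM(r,n)$ be the moduli space of torsion free sheaves $\calE$ on $\bbP^2$ of rank $r$ and second
Chern class $n$, with a trivialization along the line at infinity $\ell_\infty$. The torus
$G=(\bbC^\times)^r\times\bbC^\times$ acts on it. The first factor rescales the trivialization. The second
one acts on $\bbC^2=\bbP^2\setminus\ell_\infty$ with weights $1$ and $-1$. The tautological bundle $\calV$
is the equivariant bundle of rank $n$ with fiber $H^1(\bbP^2,\calE(-\ell_\infty))$. We identify
$H^*_G(\mathrm{pt},\Bbbk)$ with $\bfk$, so that the $y_p$'s are the weights of the framing and the coordinate
functions on $\bbC^2$ have the weights $\hbar$, $-\hbar$. We quote the following from \cite[sec.~3]{NY}.

\begin{proposition}\label{prop:NY}
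$(a)$ For each $\lambda\in\scrP$ there is a $G$-fixed point $\calE_\lambda\in\frakM(r,n)$ at which the
weights of $\calV$ are the contents of the boxes of $\lambda$.

$(b)$ The Betti numbers are given by
$$\sum_{n,d\geqslant 0}\dim H^d(\frakM(r,n),\Bbbk)\,q^nv^d=
\prod_{p=1}^r\prod_{m\geqslant 1}\big(1-q^mv^{2(r(m-1)+p-1)}\big)^{-1}.$$
\qed
\end{proposition}

The sheaf $\calE_\lambda$ is the direct sum of the monomial ideals attached to the $\lambda^{(p)}$'s, and the
fiber of $\calV$ is spanned by the monomials outside these ideals. Part $(b)$ is obtained from a
Bia\l ynicki-Birula decomposition, by counting the negative tangent weights at the fixed points. It involves
neither the cup product nor the Chern classes of $\calV$.

We abbreviate $H=H^*_G(\frakM(r,n),\Bbbk)$. By $(b)$ the odd cohomology vanishes, so the Leray spectral
sequence degenerates and $H\simeq\bfk\otimes_\Bbbk H^*(\frakM(r,n),\Bbbk)$ as a graded $\bfk$-module.
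Comparing $(b)$ with \eqref{d}, we see that
\begin{equation}\label{free}
H\ \text{has a homogeneous $\bfk$-basis indexed by $\scrP$, with degrees $2d(\mu)$}.
\end{equation}
Let $a:S\to H$ be the homomorphism of graded $\bfk$-algebras which takes the $i$-th elementary symmetric
polynomial to the equivariant Chern class $c_i(\calV)$.

\begin{theorem}\label{thm:main}
$(a)$ The classes $a(f_\mu)$ with $\mu\in\scrP$ form a $\bfk$-basis of $H$.

$(b)$ The map $a$ is surjective with kernel $I$. It induces an isomorphism of graded $\bfk$-algebras
$\Z(R)^\JM\to H$ such that $b(f)\mapsto a(f)$.
\end{theorem}

\begin{proof}
Let $\rho:H\to\bfk^\scrP$ be the restriction to the points $\calE_\lambda$. By Proposition
\ref{prop:NY}$(a)$ we have $\rho(a(f))=(f(\lambda))_\lambda$ for all $f\in S$. By Proposition \ref{prop:det}
the elements $\rho(a(f_\mu))$ are linearly independent, hence so are the $a(f_\mu)$'s. They have the degrees
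in \eqref{free}. So they form a basis of $H$ by Lemma \ref{lem:degree}.

In particular $a$ is onto. Further, $\rho$ is injective, because it takes this basis to a linearly independent
family. Thus $\Ker(a)=\Ker(\rho\circ a)=I$, which is $\Ker(b)$ by Lemma \ref{lem:kerb}.
\end{proof}

It remains to pass to the Rees algebra. Set $R_1=R^r(n)_1=R/(\hbar-1)$ and let $\sigma:R\to R_1$ be the
quotient map. The \emph{Jucys-Murphy filtration} of $\Z(R_1)$ is defined by letting $F_{2d}$ be the image of
the elements of degree $\leqslant 2d$ in $\Bbbk[y_1,\dots,y_r][x_1,\dots,x_n]^{\frakS_n}$. Its Rees algebra is
$$\Rees(\Z(R_1))=\bigoplus_{d\geqslant 0}F_{2d}\,\hbar^d\subset\Z(R_1)[\hbar].$$
It is graded, with $F_{2d}\,\hbar^d$ in degree $2d$. It is a $\bfk$-algebra via $\hbar\mapsto\hbar$ and
$y_p\mapsto y_p\hbar$.

\begin{corollary}\label{cor:rees}
We have $\Z(R_1)=\bigcup_dF_{2d}$, and $\Rees(\Z(R_1))\simeq H$ as graded $\bfk$-algebras.
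\end{corollary}

\begin{proof}
A homogeneous element of $\bfk$ of a given degree is determined by its value at $\hbar=1$. So, by Proposition
\ref{prop:hecke}$(b)$, the map $\sigma$ is injective on each homogeneous component of $R$. Homogenizing with
powers of $\hbar$, we see that $F_{2d}$ is the image under $\sigma$ of the component of degree $2d$ of $b(S)$.
Hence the assignment $z\mapsto\sigma(z)\,\hbar^d$, for $z$ of degree $2d$, is an isomorphism of graded
$\bfk$-algebras $\Z(R)^\JM\to\Rees(\Z(R_1))$. The second claim now follows from Theorem \ref{thm:main}.

Next, any element of $\Z(R_1)$ has the form $\sigma(z)$ with $z\in R$ homogeneous. The commutators $[z,x_i]$,
$[z,\tau_i]$ are homogeneous and are killed by $\sigma$, so they vanish. Thus $z$ is central. By Proposition
\ref{prop:center}, the element $\sigma(z)$ is a $\Bbbk[y_1,\dots,y_r]$-linear combination of the elements
$\sigma(z_\mu)=\sigma(b(f_\mu))$. This proves the first claim.
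\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:rees} together are Theorem 1.

\begin{remark}
$(a)$ At $\hbar=y_1=\dots=y_r=0$, the polynomial $f_{m,p}$ becomes the power sum of degree $r(m-1)+p-1$. So
the products $\ch_{k_1}(\calV)\cdots\ch_{k_l}(\calV)$, with $l\geqslant 0$,
$k_1\geqslant\dots\geqslant k_l\geqslant 1$ and $\sum_i(1+\lfloor k_i/r\rfloor)\leqslant n$, form a basis of
$H^*(\frakM(r,n),\Bbbk)$.

$(b)$ The hypothesis on the characteristic, which is the one in \cite{SVV}, is used in Lemma
\ref{lem:interpolation} and Proposition \ref{prop:hecke}$(c)$. The theorems of \cite{MN} and \cite{B} also
hold over $\bbZ$, and we do not recover their integral forms.
\end{remark}

\appendix

\section{Relations}\label{app}

Following \cite{SVV}, let $\scrW$ be the Lie $\bfk'$-algebra with generators $C_k$, $D_{\pm1,k}$, $D_{0,k+1}$,
where $k\in\bbN$, and relations
\begin{itemize}
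\item[$(a)$] $C_k$ is central and $[D_{0,l+1},D_{0,k+1}]=0$,
\item[$(b)$] $[D_{0,l+1},D_{\pm1,k}]=\pm\hbar\,D_{\pm1,k+l}$,
\item[$(c)$] $3[D_{\pm1,2},D_{\pm1,1}]-[D_{\pm1,3},D_{\pm1,0}]+\hbar^2[D_{\pm1,1},D_{\pm1,0}]=0$,
\item[$(d)$] $[D_{\pm1,0},[D_{\pm1,0},D_{\pm1,1}]]=0$,
\item[$(e)$] $[D_{-1,k},D_{1,l}]=E_{k+l}$, where
$E_k=C_k+2\sum_{1\leqslant j\leqslant k/2}\binom{k}{2j}\hbar^{2j-1}D_{0,k-2j+1}$.
\end{itemize}
In the notation of the 2014 preprint version of \cite{SVV}, we have
$E_k=C_k+\gamma_\hbar(D_{0,k+1})-\gamma_{-\hbar}(D_{0,k+1})$. The last sign is printed there as a plus, but
the minus sign is the one which agrees with the series $E(z)$ computed there in terms of $x_1,\dots,x_n$.

We now let $n$ vary, with $R^r(0)=\bfk$, and we set $\Tr(R^r)'=\bigoplus_{n\geqslant 0}\Tr(R^r(n)')$. The
$n$-th summand is the trace of the category of finite dimensional $R^r(n)'$-modules, all of which are
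projective. Let $x^-_k$ be the operator defined by the induction functor with its endomorphism $x_{n+1}^k$.
Let $x^+_k$ be the one defined by the restriction functor with its endomorphism $x_n^k$. Let $x^0_{k+1}$ be
the multiplication by $\hbar\sum_ix_i^k$.

\begin{proposition}
The Lie algebra $\scrW$ acts on $\Tr(R^r)'$ by $D_{\pm1,k}\mapsto x^\mp_k$, $D_{0,k+1}\mapsto x^0_{k+1}$ and
$C_k\mapsto\sum_py_p^k$. In particular the level $C_0$ is $r$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:hecke}$(c)$, the classes $[\lambda]$ of the identity maps of the $V_\lambda$'s form a
basis of $\Tr(R^r)'$. Further, the restriction of $V_\lambda$ is the sum of the $V_{\lambda-\square}$ over the
removable boxes, and $x_n$ acts on $V_{\lambda-\square}$ by $c(\square)$. With Frobenius reciprocity this gives
$$x^+_k[\lambda]=\sum_{\square\ \text{removable}}c(\square)^k\,[\lambda-\square],\qquad
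x^-_k[\lambda]=\sum_{\square\ \text{addable}}c(\square)^k\,[\lambda+\square].$$
Since $x^0_{k+1}[\lambda]=\hbar\sum_{\square\in\lambda}c(\square)^k\,[\lambda]$, the relations $(a)$, $(b)$ hold.

For $(c)$, $(d)$ we use the usual wedge model of the Fock space. Take a vector space with basis $v_c$, where
$c\in\bigsqcup_p(y_p+\bbZ\hbar)$, and set $Xv_c=c\,v_c$, $Tv_c=v_{c+\hbar}$. Identify $[\lambda]$ with
$\bigotimes_p\bigwedge_{i\geqslant 1}v_{y_p+(\lambda^{(p)}_i-i+1)\hbar}$. The Lie algebra spanned by the
$T^jX^k$ with $j\geqslant 1$ acts on these wedges by the Leibniz rule, only finitely many terms being nonzero,
and $TX^k$ acts as $x^-_k$. From $XT=T(X+\hbar)$ we get
$$[TX,T]=\hbar T^2,\qquad[TX^2,TX]=\hbar T^2X(X+\hbar),\qquad[TX^3,T]=\hbar T^2\big(3X(X+\hbar)+\hbar^2\big).$$
This gives $(c)$, $(d)$ for $x^-$. They follow for $x^+$, because the matrix of $x^+_k$ in the basis
$[\lambda]$ is the transpose of the matrix of $x^-_k$.

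Finally, the off-diagonal terms in $[x^+_k,x^-_l]$ cancel: the coefficient of $[\nu]\neq[\lambda]$ in
$x^+_kx^-_l[\lambda]$ comes from $\lambda\cup\nu$, the one in $x^-_lx^+_k[\lambda]$ comes from $\lambda\cap\nu$,
and they are equal. So $(e)$ is the case $g(u)=u^{k+l}$ of the identity
$$\sum_{\square\ \text{addable}}g(c)-\sum_{\square\ \text{removable}}g(c)
=\sum_{p=1}^rg(y_p)+\sum_{\square\in\lambda}\big(g(c+\hbar)+g(c-\hbar)-2g(c)\big),$$
where $c=c(\square)$. This is clear if $\lambda$ is empty. When a box of content $c$ is added, it changes from
addable to removable, and on each of the two neighbouring diagonals exactly one of two things happens: an
addable box appears, or a removable box ceases to be removable. So both sides change by
$g(c+\hbar)+g(c-\hbar)-2g(c)$, and the identity follows by induction.
\end{proof}

\end{document}
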